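\documentclass[pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\title{Isotopic even harmonics without quantum nuclei: the exact large-mass limit and the term missing from Ehrenfest dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the even-harmonic signal of a neutral dimer with equal nuclear charges and unequal masses, such as HD, in a laser pulse of arbitrary strength and fixed duration. Starting from the three-dimensional Schr\"odinger equation with quantum nuclei and bare Coulomb forces, we prove that the signal is a clamped-nuclei response to the product of the internuclear force and the electronic dipole. For nuclear mass $M$ this term is of order $1/M$, and the error is $O(M^{-3/2})$. Ehrenfest dynamics keeps only the mean-field part of the product. We prove that, if the dimer has a permanent dipole at order $1/M$, then for each even harmonic there are pulses for which Ehrenfest dynamics is wrong at leading order. Adding the force--dipole covariance removes this error.
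\end{abstract}

\maketitle

Harmonic spectra produced by intense, short laser pulses have become a standard probe of electronic and nuclear motion \cite{brabec,lein}. They are very sensitive to symmetry, since a target with a centre of inversion emits only odd multiples of the driving frequency. In an oriented HD molecule nothing but the nuclear masses breaks this symmetry. Its even harmonics are therefore a non-adiabatic signal with no Born--Oppenheimer background, and a demanding test for any theory of coupled electron--ion dynamics.

What is known about this signal comes from numerical models. Kreibich \emph{et al.} \cite{kreibich} solved a one-dimensional model with quantum nuclei, and found even harmonics almost as strong as the odd ones at high order. Later calculations for HD and HD$^+$ reported only odd harmonics \cite{du}. Such calculations are hard to extend to three dimensions or to more electrons, and we know of no formula for the signal with a controlled error.

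The scalable alternative is Ehrenfest dynamics, in which classical nuclei move in the mean field of the electrons. Castro \emph{et al.} \cite{castro} implemented it within time-dependent density functional theory (TDDFT). In the same one-dimensional model they obtained even harmonics far weaker than the quantum ones, and suggested that a quantitative result might require quantum nuclei. Equations of this type have since been studied mathematically \cite{baumeier}, following Ref.~\cite{cances}, and Ehrenfest dynamics has been argued to be exact in the strict classical limit \cite{nazarov}. The standard error estimates for classical nuclei \cite{bns} assume smooth potentials and are of order $M^{-1/2}$, which is larger than the signal itself. The field-free problem is better understood. There a unitary transformation moves the mass asymmetry into the potential \cite{thorson}, and Pachucki and Komasa \cite{pk} used it to compute the dipole moment function of HD. We take from these works the generator $P\cdot D$ and the operator $W$ that appear below.

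Our aim is to settle the question raised in Ref.~\cite{castro}, in the limit of heavy nuclei and for the real Coulomb molecule. We first reduce the quantum signal to a purely electronic calculation, non-perturbative in the field and with an error bound. We then find the corresponding limit of Ehrenfest dynamics, and finally prove that the two limits differ.

We use atomic units. The nuclei have charge $Z$ and masses $M_1,M_2$, and the $N=2Z$ electrons form a spin singlet. Let $R=R_1-R_2$ and $P=-i\nabla_R$, and measure the electron positions $r_i$ from the midpoint $X$ of the nuclei. The pulse is a smooth vector potential $A(t)$ that vanishes for $t\le0$, and we follow it up to a fixed time $T$. Put $D=\sum_ir_i$, $p=\sum_ip_i$, $\pi=p+NA$, and
\be
\eps=\frac1{M_1}+\frac1{M_2}\le1,\qquad
\kappa=\frac12\Big(\frac1{M_1}-\frac1{M_2}\Big),
\ee
so that $|\kappa|\le\eps/2$. At zero total momentum the kinetic momenta of the nuclei are $\pm P-\pi/2$. The exact Hamiltonian is therefore
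\begin{align}
H&=H_s-\kappa P\cdot\pi,\qquad H_s=h+\tfrac{\eps}{2}P^2+\tfrac{\eps}{8}\pi^2,\nonumber\\
h&=\tfrac12\textstyle\sum_i(p_i+A)^2+V(r,R),\label{H}
\end{align}
where $V$ contains all the Coulomb interactions. The dipole moment is $-D$. For a periodic drive, reversing $A$ is a shift by half a period, so the even harmonics are carried by
\be
S(t)=\tfrac12\big[\av{D}_{A}(t)+\av{D}_{-A}(t)\big].
\ee

We make one assumption on the field-free operator $h_0(R)$. There is an energy $\Sigma$ such that the set of $R$ for which $h_0(R)$ has spectrum below $\Sigma$ is bounded and non-empty. On this set that spectrum is one simple eigenvalue $E(R)$, whose real eigenfunction $\phi(R)$ is even under the inversion $\Pi:r\to-r$. For hydrogen the assumption holds when $\Sigma$ is slightly above $E_*=\min E$, because the ground state is positive and isolated \cite{rs} and the molecule is bound.

Define the internuclear force $F=-\nabla_RV$ and the operator $W=F\cdot D$. At each fixed $R$ consider the electronic equations
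\be\label{pair}
(i\partial_t-h+E)\psi=0,\qquad (i\partial_t-h+E)\psi_1=W\psi,
\ee
with $\psi=\phi$ and $\psi_1=\phi_1\equiv-(h_0-E)^{-1}W\phi$ for $t\le0$. The inverse exists because $W\phi$ is odd. The resulting dipole response, which does not depend on the masses, is
\be\label{s}
s(R,t)=2\RE\av{\psi|D|\psi_1}.
\ee

\medskip\noindent\textbf{Theorem 1.} \emph{Fix $E_*<E_1<E_2<\Sigma$. Let $\Psi(0)$ be any normalized state in the spectral subspace $H(0)\le E_1$, and let $n(R)=\int|\Psi(0)|^2dr$. Then, for $0\le t\le T$,}
\be\label{main}
S(t)=\kappa\int_{E(R)\le E_2}\!\! n(R)\,s(R,t)\,dR+O(\eps^{3/2}).
\ee
\emph{The bound is uniform in the masses and in $\Psi(0)$.}\medskip

The initial state may thus be any superposition of exact rovibrational levels below $E_1$. It has to be oriented for the leading term to survive, since $s(-R,t)=-s(R,t)$.

The difficulty in the proof is that $P$ can be as large as $\eps^{-1/2}$, so that $\kappa P\cdot\pi$ is larger than the error we allow, while the Coulomb cusps forbid repeated differentiation in $R$. We differentiate in time instead. About the singularities we need only that, for $R$ in a compact set away from $0$, the maps
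\be\label{hardy}
V:\mathsf H^1\to L^2,\quad F:\mathsf H^1\to\mathsf H^{-1},\quad \nabla_RF:\mathsf H^2\to\mathsf H^{-2}
\ee
between electronic Sobolev spaces are bounded. The first two bounds are Hardy's inequality. For the third, write $\nabla_R$ as $\mp\frac12\nabla_i$ on each electron--nucleus term and integrate once by parts.

Choose $E'\in(E_1,E_2)$ and let $K=\{R:E(R)\le E'\}$. Let $\theta(R)$ be a smooth cutoff, equal to $1$ near $K$ and supported where $E<E_2$. For functions of $(r,R)$, let $\|u\|_0$ be the $L^2$ norm and
\begin{align*}
\|u\|_1^2&=\|u\|_0^2+\|\nabla_ru\|_0^2+\eps\|Pu\|_0^2+\||R|^{-1/2}u\|_0^2,\\
\|u\|_2&=\|u\|_0+\|\Delta_ru\|_0+\eps\|P^2u\|_0,
\end{align*}
and let $\|u\|_{-1}$ be dual to $\|u\|_1$. Uniformly in the masses, $\|u\|_1^2$ is equivalent to the quadratic form of $H+c$ or $H_s+c$ for large $c$, and
\be\label{cost}
\|P\cdot\pi u\|_0\lesssim\eps^{-1/2}\|u\|_2,\quad \|Pu\|_{-1}\le\eps^{-1/2}\|u\|_0 .
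\ee
Here $\lesssim$ hides constants that are independent of the masses and of $\Psi(0)$.

Each function $u$ below has a field-free version $u^0$, built in the same way with $A=0$, and $u=u^0$ for $t\le0$. With $\Lambda=(1+\sum_ir_i^2)^{1/2}$, we write $u=O_k(a)$ if
\[
\|\Lambda^m\partial_t^ju\|_k\le C_{jm}\,a\qquad\text{for all }j,m\ge0
\]
for $t\le T$, and the same holds for $u^0$ at all times. We call $u$ band limited if $\|u^0\|_1$ is bounded in time and $u^0$ contains only frequencies $e^{-i\lambda t}$ with $\lambda\in[E_*,E_1]$. The solution $\Psi$ is band limited, because $H(0)\ge E_*$. Applying time-independent operators preserves the frequency band.

\medskip\noindent\textbf{Lemma.} \emph{Let $H'$ be $H$ or $H_s$. Suppose that $u$ is band limited, that $(i\partial_t-H')u=f=O_{-1}(a)$, and that $\|\av{\phi|u^0}_r\|_{L^2(K)}\lesssim a$ at all times. Then $u=O_1(a)$. If also $f=O_0(a)$ and $u$ vanishes outside $\operatorname{supp}\theta$, then $u=O_2(a)$.}\medskip

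To prove this we start with $u^0$. Let $E_c$ and $\delta$ be the centre and half-width of $[E_*,E_1]$. Take the weight $w=(1+r^2/\ell^2)^{m/2}$, truncated at a height that is sent to infinity at the end, and put $U_k=\sup_t\|wu^0\|_k$. Bernstein's inequality for band-limited functions gives $\|w(i\partial_t-E_c)u^0\|_0\le\delta U_0$. Pairing the equation with $w^2u^0$, and using $|\nabla w|\le mw/\ell$, we find
\[
\av{wu^0|H'-E_c|wu^0}\le(\delta+Cm^2/\ell^2)U_0^2+C_\ell\,aU_1 .
\]
In particular $U_1^2\lesssim U_0^2+aU_1$. The nuclear kinetic energy is positive, so the field-free $H'$ obeys
\[
H'+(E'-E_*)1_K|\phi\rangle\langle\phi|\ge E' .
\]
Since $E'-E_c-\delta=E'-E_1>0$, a large $\ell$ gives
\[
U_0^2\lesssim aU_1+\sup_t\|\av{w\phi|u^0}_r\|^2_{L^2(K)} .
\]
For $m=0$ the last term is $O(a^2)$ by hypothesis, and hence $U_1\lesssim a$. For $m>0$ it is at most $C\sup_t\|u^0\|_0^2\lesssim a^2$, because $\phi$ decays exponentially \cite{rs}. Bernstein's inequality extends the bound to all time derivatives.

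For $t>0$ we use an energy estimate. If $(i\partial_t-H')v=g$, then $\frac{d}{dt}\|v\|_0^2=2\IM\av{v|g}$ and
\[
\tfrac{d}{dt}\big[\av{v|H'|v}+2\RE\av{v|g}\big]=\av{v|\dot H'|v}+2\RE\av{v|\dot g}.
\]
Gronwall's inequality then yields
\be\label{energy}
\|v(t)\|_1^2\lesssim\|v(0)\|_1^2+\sup_{[0,t]}\|g\|_{-1}^2+\int_0^t\|\dot g\|_{-1}^2 .
\ee
Apply this to $v=\Lambda^m\partial_t^ju$, by induction on $m$ and, for each $m$, on $j$. Besides $f$, the source contains time derivatives of $H'$ acting on lower derivatives of $u$, and the commutator $[H',\Lambda^m]$, which lowers the weight by one. These are first-order operators, controlled by $\|\cdot\|_1$. The only term of $\dot g$ not covered by the induction is a multiple of $\dot H'v$, which Gronwall's inequality absorbs. As usual, the same bounds give existence and time regularity, by the Galerkin method for $u-u^0$. Finally, on $\operatorname{supp}\theta$ the potential is infinitesimally $\Delta_r$-bounded, so $\|v\|_2\lesssim\|H'v\|_0+\|v\|_0$. This gives the last claim of the Lemma.

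The same proof works at fixed $R\in\operatorname{supp}\theta$, with $h-E$ in place of $H'$, Sobolev norms in place of $\|\cdot\|_k$, and stationary field-free parts. Thus $\psi$ is bounded in $\mathsf H^2$ and $\psi_1$ in $\mathsf H^1$, with all weights and time derivatives. In the same sense, both are Lipschitz in $R$ with values in $L^2$. Indeed, let $\delta$ denote the difference between nearby geometries $R$ and $R'$. By Eq.~(\ref{hardy}), the source $(\delta V-\delta E)\psi(R')$ of $\delta\psi$ is $O(|\delta R|)$ in $\mathsf H^{-1}$. Also $\av{\phi|\delta\phi}=O(|\delta R|)$ by perturbation theory, so $\delta\psi=O(|\delta R|)$ in $\mathsf H^1$. The source of $\delta\psi_1$,
\[
f=(\delta V-\delta E)\psi_1(R')+W\delta\psi+\delta W\,\psi(R'),
\]
is then $O(|\delta R|)$ in $\mathsf H^{-2}$, and $k=(h+c)^{-1}f$ is $O(|\delta R|)$ in $L^2$. Now $\delta\psi_1+k$ has the source $(i\partial_t+c+E)k$ and an odd field-free part. It is therefore $O(|\delta R|)$, and so is $\delta\psi_1$. It follows that $s$ is Lipschitz in $R$.

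We can now prove Theorem 1. The Lemma gives $\Psi=O_1(1)$. Let $\zeta(R)$ be smooth, zero near $K$ and with compactly supported gradient. The source $-[H,\zeta]\Psi$ of $\zeta\Psi$ gains a factor $\eps^{1/2}$ over the $\|\cdot\|_1$ norm of $\Psi$ on $\operatorname{supp}\nabla\zeta$. Iterating the Lemma with nested cutoffs shows that $\zeta\Psi=O_1(\eps^k)$ for every $k$. We may therefore replace $\Psi$ by $\theta\Psi$. This adds sources $O_0(\eps^3)$, which we omit, and now $\Psi=O_2(1)$.

Let $\Psi_\pm=\frac12(\Psi_A\pm\Pi\Psi_{-A})$ and $L=i\partial_t-H_s$. Inversion combined with $A\to-A$ preserves $H_s$ and reverses $\pi$ and $D$. Hence
\be\label{pm}
L\Psi_\pm=-\kappa P\cdot\pi\,\Psi_\mp,\qquad S=2\RE\av{\Psi_+|D|\Psi_-}.
\ee
The function $\Psi_-^0$ is odd, and so orthogonal to $\phi$. Equation~(\ref{cost}) and the Lemma give
\be\label{crude}
\Psi_-=O_2(\eps^{1/2}),\qquad L\Psi_+=O_0(\eps).
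\ee
The large part of $\Psi_-$ does not radiate. To remove it, set $Y=\Psi_--i\kappa P\cdot D\,\Psi_+$. Since $D\,(P\cdot D)$ is symmetric, $S=2\RE\av{\Psi_+|D|Y}$. The commutator
\[
[H_s,iP\cdot D]=W+(1+N\eps/4)P\cdot\pi
\]
and Eq.~(\ref{pm}) show that
\begin{align}
LY&=\kappa W\Psi_++\tfrac{N\eps\kappa}{4}P\cdot\pi\,\Psi_++i\kappa^2(P\cdot D)(P\cdot\pi)\Psi_-\nonumber\\
&=\kappa W\Psi_++O_{-1}(\eps^{3/2}),\label{Y}
\end{align}
where we used Eqs.~(\ref{cost}) and (\ref{crude}).

Next define the nuclear wave function $\chi=\av{\phi|\Psi^0_+}_r$. Projecting the field-free equation on $\phi$ gives
\begin{multline*}
(i\partial_t-E-\tfrac\eps2P^2)\chi=\av{\phi|L\Psi_+^0}_r+\tfrac\eps8\av{\phi|p^2\Psi^0_+}_r\\
+\tfrac\eps2\big[\nabla_R\cdot\av{\nabla_R\phi|\Psi^0_+}_r+\av{\nabla_R\phi|\nabla_R\Psi^0_+}_r\big].
\end{multline*}
The right side has the form $g_0+\eps^{1/2}\nabla_R\cdot g_1$, with $g_0$, $g_1$ and their time derivatives $O(\eps^{1/2})$ in $L^2$. For $u=\psi$ or $\psi_1$ we also have
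\[
P^2(u\chi)-uP^2\chi=P\cdot[(Pu)\chi]+(Pu)\cdot P\chi ,
\]
in which only one derivative falls on $u$. The bounds on the clamped functions and Eq.~(\ref{cost}) therefore imply
\be\label{product}
L(u\chi)=[(i\partial_t-h+E)u]\chi+O_{-1}(\eps^{1/2}).
\ee
The field-free part of $\Psi_+-\psi\chi$ is orthogonal to $\phi$ by construction, so the Lemma gives $\Psi_+-\psi\chi=O_1(\eps^{1/2})$. By Eqs.~(\ref{hardy}), (\ref{Y}) and (\ref{product}), the source of $Y-\kappa\psi_1\chi$ is then $O_{-1}(\eps^{3/2})$. Its field-free part is odd, so $Y-\kappa\psi_1\chi=O_1(\eps^{3/2})$. We conclude that
\[
S(t)=\kappa\int|\chi(R,t)|^2s(R,t)\,dR+O(\eps^{3/2}).
\]
Finally, $\Psi^0=\phi\chi+O_0(\eps^{1/2})$, so $|\chi|^2$ is the field-free nuclear density up to $O(\eps^{1/2})$ in $L^1$. The velocity $\eps P-\kappa p$ is $O(\eps^{1/2})$ on $\Psi^0$. The average of the Lipschitz function $\theta s(\cdot,t)$ thus changes by $O(\eps^{1/2})$ between times $0$ and $t$, and Eq.~(\ref{main}) follows.

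We next turn to Ehrenfest dynamics. We keep the exact electronic wave function $\psi^E$, whose density TDDFT is meant to reproduce. In the frame of the midpoint, with $R$ and $P$ now classical, the equations are
\begin{gather}
i\partial_t\psi^E=(h-\dot X\cdot\pi)\psi^E,\qquad \dot P=\av{F}_E,\nonumber\\
\dot R=\eps P-\kappa\av\pi_E,\qquad \dot X=\kappa P-\tfrac\eps4\av\pi_E .\label{ehr}
\end{gather}
The nuclei start at rest at a minimum $R_0$ of $E$, with $\psi^E=\phi(R_0)$. From here on $\psi$ denotes the clamped solution at $R_0$, and plain brackets are averages in $\psi$.

\medskip\noindent\textbf{Theorem 2.} \emph{For small $\eps$ and any finite-energy solution of Eq.~(\ref{ehr}), the even part of the dipole is $S^E=\kappa s^E+O(\eps^2)$ on $[0,T]$. Here $s^E$ is given by Eqs.~(\ref{pair}) and (\ref{s}) at $R_0$, with $\psi_1=0$ for $t\le0$ and with $W$ replaced by}
\be\label{mf}
W_{\rm mf}=\av F\cdot D+F\cdot\av D .
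\ee

For the proof, note that the total energy changes at the rate $\dot A\cdot[(1+N\eps/4)\av\pi_E-N\kappa P]$. Hence $\|\psi^E\|_{\mathsf H^1}$ and $\eps P^2$ stay bounded, and $R$ stays near $R_0$. By Eq.~(\ref{hardy}) all forces are bounded. So $P=O(1)$, while $\dot R$, $\dot X$ and $\ddot X$ are $O(\eps)$.

Remove the phase $e^{-iE(R_0)t}$ from $\psi^E$, and put $\eta=\psi^E-\psi$ and
\[
\delta h=V(R(t))-V(R_0)-\dot X\cdot\pi .
\]
Then $\eta$ solves the Ehrenfest electronic equation with the source $\delta h\,\psi$. This source and its time derivative are $O(\eps)$ in $\mathsf H^{-1}$, with weights, and Eq.~(\ref{energy}) gives $\|\eta\|_{\mathsf H^1}=O(\eps)$. Moreover
\[
\tfrac d{dt}\|\Lambda\eta\|^2\lesssim\|\eta\|_{\mathsf H^1}\big(\|\Lambda\eta\|+\|\Lambda^2\delta h\,\psi\|_{\mathsf H^{-1}}\big),
\]
so $\|\Lambda\eta\|=O(\eps)$. The dipole therefore changes by $2\RE\av{D\psi|\eta}+O(\eps^2)$, and the averages in Eq.~(\ref{ehr}) equal their clamped values up to $O(\eps)$. Let $P_0=\int_0^t\av F$ and $Q=\int_0^tP_0$. Since $\frac d{dt}\av D=\av\pi$, we have $R-R_0=\eps Q-\kappa\av D+O(\eps^2)$. By Eq.~(\ref{hardy}), up to $O(\eps^2)$ as a form on $\mathsf H^2$,
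\[
\delta h=\eps\big[\tfrac14\av\pi\cdot\pi-Q\cdot F\big]+\kappa\big[\av D\cdot F-P_0\cdot\pi\big].
\]
Let $\Phi(t')$ be the clamped solution that equals $D\psi(t)$ at time $t$. It is bounded in $\mathsf H^2$, and
\[
\av{D\psi|\eta}=-i\int_0^t\av{\Phi|\delta h|\psi^E}dt'=-i\int_0^t\av{\Phi|\delta h|\psi}dt'+O(\eps^2).
\]
The change of the dipole is thus the linear response to the two terms of $\delta h$. Under inversion combined with $A\to-A$, the $\eps$ term is invariant and drops out of $S^E$, while the $\kappa$ term changes sign and survives. Subtracting $iP_0\cdot D\psi$ from its first-order wave function leaves the dipole unchanged and turns $-P_0\cdot\pi$ into $\av F\cdot D$. This proves Theorem 2.

Ehrenfest dynamics thus has the right dependence on the masses, but it treats $W$ in the Hartree approximation. A real multiple of $\psi$ in the source does not affect the dipole. Hence the difference $\Delta=s(R_0,t)-s^E$ is $2\RE\av{\psi|D|y}$, where $y=\phi_1$ for $t\le0$ and
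\be\label{cov}
(i\partial_t-h+E)y=\mathcal C\psi,\quad \mathcal C=(F-\av F)\cdot(D-\av D).
\ee
The initial value describes the asymmetry of the quantum ground state, to which Ref.~\cite{castro} drew attention. The source is a second effect, which acts throughout the pulse. Combining the two theorems,
\be\label{corr}
S=S^E+\kappa\Delta+O(\eps^{3/2}+\eps\,\sigma_n),
\ee
where $\sigma_n$ is the integral of $n(R)|R-R_0|$ over $E\le E_2$. There are allowed states with $\sigma_n\to0$ as $\eps\to0$. One may take $\phi$ times a packet of width $\eps^{1/4}$ centred at $R_0$, whose energy tends to $E_*$, and project it on $H(0)\le E_1$.

Before the pulse, $\Delta$ equals the constant $d_0=2\RE\av{\phi|D|\phi_1}$, which is parallel to $e=R_0/|R_0|$. Up to sign, $\kappa d_0$ is the dipole moment function of Ref.~\cite{pk} at equilibrium. For HD it is known numerically to be non-zero, between $8\times10^{-4}$ and $9\times10^{-4}$ debye. A constant dipole does not radiate, however, so it remains to show that the harmonics themselves differ.

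Consider pulses with the quiver displacement
\[
\alpha(t)=\int_0^tA=\alpha_0\,e\,a(\omega t),
\]
where $a$ is smooth, vanishes for $x\le0$, and equals $\cos x$ for $x\ge2\pi$. Take a smooth window $\nu$ supported in $(2\pi,6\pi)$ with $\sum_k\nu(x+2\pi k)=1$, and define the amplitude of harmonic $q$ by
\[
\mathcal A_q[S]=\int\nu(\omega t)\cos(q\omega t)\,e\cdot\ddot S(t)\,\omega\,dt .
\]
After two integrations by parts this is continuous in the supremum norm of $S$, so Eq.~(\ref{corr}) applies to it for each fixed pulse.

\medskip\noindent\textbf{Theorem 3.} \emph{Suppose that $d_0\ne0$. For every even $q\ge2$ there is an open interval of amplitudes $\alpha_0$ for which $\mathcal A_q[\Delta]$ tends to a non-zero limit as $\omega\to\infty$.}\medskip

Fix such an $\alpha_0$ and a large $\omega$, and let the masses grow at a fixed ratio different from one, with $\sigma_n\to0$. Then $(\mathcal A_q[S]-\mathcal A_q[S^E])/\kappa$ has a non-zero limit. The Ehrenfest error is of the same order as the signal, even with exact electronic dynamics.

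To prove Theorem 3, let $G=-\sum_i\nabla_iV$. Equation~(\ref{cov}) gives $\RE\av{\psi|y}=0$, $\dot\Delta=2\RE\av{\psi|p|y}$, and
\be\label{acc}
\ddot\Delta=2\RE\av{\psi|G|y}+2\IM\av{p\psi|\mathcal C\psi}.
\ee
Pass to the Kramers--Henneberger frame \cite{kh}. The kinetic energy becomes $\mathcal T=\frac12\sum_ip_i^2$, and $V,F,G$ become $V_\alpha,F_\alpha,G_\alpha$, evaluated at $r_i+\alpha(t)$. Equations~(\ref{cov}) and (\ref{acc}) keep their form. We show that during the short time $\tau=6\pi/\omega$ one may replace $\psi$ by $\phi$ and $y$ by $\phi_1$ in Eq.~(\ref{acc}). The singular operators require a dispersive estimate, as in Yajima's treatment of moving Coulomb centres \cite{yajima}.

Let $b$ be $1$ plus the sum of the inverses of all the distances $|r_i-r_j|$, $|r_i\pm R_0/2|$ and $|r_i+\alpha(t)\pm R_0/2|$. The potentials are $O(b)$ and their gradients are $O(b^2)$. Define
\[
|u|_\gamma^2=\frac1\tau\int_0^\tau\|b^\gamma u\|^2dt .
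\]
If $(i\partial_t-\mathcal T)u=f$ and $u(0)=0$, then for $\tau\le1$, $\gamma,\gamma'\in[0,1]$ and $\gamma+\gamma'<2$,
\be\label{disp}
|u|_\gamma\lesssim\tau^{1-(\gamma+\gamma')/2}|f|_{-\gamma'},\quad
\sup_t\|u\|\lesssim\tau^{1-\gamma'/2}|f|_{-\gamma'},
\ee
uniformly in the path $\alpha$. Indeed, the free evolution in $\mathbb R^3$ maps $L^2$ into $L^2_tL^{6,2}_x$ \cite{kt}, and $|x-c|^{-1}$ has an $L^{3,\infty}$ norm independent of $c$. Apply this in each pair coordinate, the free motion of the other coordinates being unitary. By interpolation with norm conservation, $b^\gamma e^{-it\mathcal T}$ maps $L^2$ into $L_t^{2/\gamma}L^2$. Compose this map with the adjoint of the one for $\gamma'$. The Christ--Kiselev lemma \cite{ck} allows the resulting kernel to be restricted to $t'<t$, because the time exponents satisfy $2/(2-\gamma')<2/\gamma$. H\"older's inequality in time then gives Eq.~(\ref{disp}). We also use the weighted Hardy inequality in each pair coordinate, which gives
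\[
|u|_{5/4}\lesssim|u|_{1/4}+|\nabla u|_{1/4} .
\]

Put $\xi=\psi-\phi$ and $z=y-\phi_1$. Both vanish at $t=0$, and
\begin{align*}
(i\partial_t-\mathcal T)\xi&=(V_\alpha-E)\xi+(V_\alpha-V_0)\phi,\\
(i\partial_t-\mathcal T)z&=(V_\alpha-E)z+(V_\alpha-V_0)\phi_1+\mathcal C\psi-W\phi .
\end{align*}
All the norms below are finite for each $\omega$, by the bounds on the clamped functions. The sources of $\xi$ and $\nabla\xi$ have $|\cdot|_{-3/4}$ norm at most $C(1+|\xi|_1+|\nabla\xi|_1)$. For small $\tau$, Eq.~(\ref{disp}) with $(\gamma,\gamma')=(1,3/4)$ therefore gives
\[
|\xi|_1+|\nabla\xi|_1+|\xi|_{5/4}\lesssim\tau^{1/8},\qquad \sup_t\|\xi\|_{\mathsf H^1}\lesssim\tau^{5/8}.
\]
The operator $J=D-tp$ commutes with $i\partial_t-\mathcal T$, and the source of $J\xi$ has $|\cdot|_{-3/4}$ norm at most $C(1+|J\xi|_1)$. Hence $|D\xi|_1\lesssim\tau^{1/8}$ and $\sup_t\|D\xi\|\lesssim\tau^{5/8}$. In particular, the averages in $\mathcal C$ are within $O(\tau^{5/8})$ of their values in $\phi$, and $|\mathcal C|\lesssim b^2(1+|D|)$. The source of $z$ then has $|\cdot|_{-1}$ norm at most $C(1+|z|_0)$, and the choice $(\gamma,\gamma')=(3/4,1)$ gives $|z|_{3/4}\lesssim\tau^{1/8}$.

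Now split $b^2$ as $b^{5/4}b^{3/4}$ in the first term of Eq.~(\ref{acc}), and as $b\cdot b$ in the second. We obtain
\be\label{limit}
\frac1\tau\int_0^\tau|\ddot\Delta-\Gamma(\alpha(t))|\,dt\lesssim\tau^{1/8},
\ee
where
\begin{multline*}
\Gamma(\alpha)=2\RE\av{\phi|G_\alpha|\phi_1}\\
+2\IM\big\langle p\phi\,\big|\,(F_\alpha-\av{\phi|F_\alpha|\phi})\cdot D\,\phi\big\rangle .
\end{multline*}
This function is even by parity, and it is bounded and continuous by Eq.~(\ref{hardy}).

For large $|\alpha|$ the region $|r|>|\alpha|/2$ contributes less than any inverse power of $|\alpha|$, by the weighted bounds on $\phi$ and $\phi_1$. In the remaining region we use Taylor's formula. The electronic part of $F$ decays like an inverse cube, so the fluctuation of $F_\alpha$ is $O(\Lambda|\alpha|^{-4})$. In the first term of $\Gamma$ the monopole vanishes, because $\av{\phi|\phi_1}=0$. What is left is
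\[
\Gamma(\alpha)=-2Z\,(d_0\cdot\nabla_\alpha)\frac{\alpha}{|\alpha|^3}+O(|\alpha|^{-4}).
\]
Thus $\Gamma_e(\sigma)\equiv e\cdot\Gamma(\sigma e)=4Z(e\cdot d_0)|\sigma|^{-3}+O(\sigma^{-4})$, which is not identically zero. By Eq.~(\ref{limit}), $\mathcal A_q[\Delta]$ converges to the continuous function
\[
c_q(\alpha_0)=\int_0^{2\pi}\Gamma_e(\alpha_0\cos x)\cos qx\,dx .
\]
For $0<\RE\lambda<1$ its Mellin transform $\int_0^\infty c_q\,\alpha_0^{\lambda-1}d\alpha_0$ factorizes as
\[
\int_0^\infty\Gamma_e(\sigma)\sigma^{\lambda-1}d\sigma\;\int_0^{2\pi}\frac{\cos qx}{|\cos x|^{\lambda}}\,dx .
\]
Both factors are analytic in the strip. The first is not identically zero, by uniqueness of the Mellin transform. For even $q$ the second diverges as $\lambda\to1$, since $\cos qx=(-1)^{q/2}$ wherever $\cos x=0$. Hence $c_q\not\equiv0$, and Theorem 3 is proved.

The missing term is easy to restore. Equation~(\ref{cov}) is one more electronic propagation. Its source is what one obtains, to first order in $\kappa$, by adding
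\be\label{lag}
\delta\mathcal L=-\kappa\big[\av{F\cdot D}-\av F\cdot\av D\big]
\ee
to the Ehrenfest Lagrangian. Let $f(r)$ be the contribution of one electron to $F$. For a Slater determinant with density matrix $\hat\rho$, the bracket is $\sum_k\operatorname{Tr}[\hat\rho f_k(1-\hat\rho)r_k]$, which has the form of an exchange energy. For two electrons in one orbital it gives the local potential $\kappa(f-\bar f)\cdot(r-\bar r)$, where the bars are orbital averages. Evaluating Eq.~(\ref{lag}) with Kohn--Sham orbitals is a further approximation, which our theorems do not cover.

Equation~(\ref{mf}) also suggests why the classical harmonics of Ref.~\cite{castro} were so weak, although this argument is only heuristic. High harmonics come from the ionized part of the wave function. There $D$ is large, and $F$ is the force that stretches the ion \cite{lein}. The mean field replaces this force by $\av F$, which vanishes at equilibrium and stays small while little of the molecule is excited.

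In summary, we have shown that the leading even-harmonic signal of an isotopically asymmetric dimer follows from electronic dynamics alone, with an error $O(M^{-3/2})$, for three-dimensional Coulomb forces and any low-energy initial state. Ehrenfest dynamics omits a term of the same order as the signal, and we have identified that term as the force--dipole covariance. The results are asymptotic in the masses at fixed pulse, and we have not evaluated the constants. They do not cover pulses that last for many vibrational periods, such as those of Refs.~\cite{kreibich,castro}. The application of Theorem 3 to HD relies on the published numerical value of its permanent dipole. Equation~(\ref{pair}) costs two electronic propagations per geometry, which should bring three-dimensional calculations of this non-adiabatic effect within reach of existing real-time codes.

\begin{thebibliography}{99}
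\bibitem{brabec} T. Brabec and F. Krausz, Rev. Mod. Phys. \textbf{72}, 545 (2000).
\bibitem{lein} M. Lein, Phys. Rev. Lett. \textbf{94}, 053004 (2005).
\bibitem{kreibich} T. Kreibich, M. Lein, V. Engel and E. K. U. Gross, Phys. Rev. Lett. \textbf{87}, 103901 (2001).
\bibitem{du} H. Du \emph{et al.}, J. Chem. Phys. \textbf{144}, 114308 (2016); S.-J. Yue \emph{et al.}, Chin. Phys. B \textbf{26}, 074215 (2017).
\bibitem{castro} A. Castro, M. A. L. Marques, J. A. Alonso, G. F. Bertsch and A. Rubio, \emph{Excited states dynamics in time-dependent density functional theory: high-field molecular dissociation and harmonic generation}, arXiv preprint (June 2002).
\bibitem{baumeier} B. Baumeier, O. \c{C}aylak, C. Mercuri, M. Peletier, G. Prokert and W. Scharpach, arXiv:2011.10542.
\bibitem{cances} E. Canc\`es and C. Le Bris, Math. Models Methods Appl. Sci. \textbf{9}, 963 (1999).
\bibitem{nazarov} V. U. Nazarov, arXiv:2609.03419. That work concerns the strict classical limit, whereas we compare with quantum nuclei at order $1/M$.
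\bibitem{bns} F. A. Bornemann, P. Nettesheim and C. Sch\"utte, J. Chem. Phys. \textbf{105}, 1074 (1996); H. Spohn and S. Teufel, Commun. Math. Phys. \textbf{224}, 113 (2001).
\bibitem{thorson} W. R. Thorson, J. H. Choi and S. K. Knudson, Phys. Rev. A \textbf{31}, 22 (1985); for HD$^+$, R. E. Moss and I. A. Sadler, Mol. Phys. \textbf{61}, 905 (1987). See also B. D. Esry and H. R. Sadeghpour, Phys. Rev. A \textbf{60}, 3604 (1999).
\bibitem{pk} K. Pachucki and J. Komasa, Phys. Rev. A \textbf{78}, 052503 (2008).
\bibitem{rs} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics}, Vol. IV (Academic, New York, 1978), Chap. XIII.
\bibitem{kh} W. C. Henneberger, Phys. Rev. Lett. \textbf{21}, 838 (1968).
\bibitem{yajima} K. Yajima, Commun. Math. Phys. \textbf{110}, 415 (1987).
\bibitem{kt} M. Keel and T. Tao, Amer. J. Math. \textbf{120}, 955 (1998). We use the Lorentz-space form of the endpoint estimate.
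\bibitem{ck} M. Christ and A. Kiselev, J. Funct. Anal. \textbf{179}, 409 (2001). An integral operator that is bounded from $L^{q_1}_t$ to $L^{q_2}_t$, with $q_1<q_2$ and values in Banach spaces, stays bounded when its kernel is restricted to $t'<t$.
\end{thebibliography}

\end{document}
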